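\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\up}[1]{\lceil #1\rceil}

\title{Fujita freeness for determinants of ample vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of results}

Let $X$ be a smooth complex projective variety of dimension $n$. The cone
theorem tells us how much positivity must be added to $K_X$ to make it nef.
One expects roughly the same amount to make it globally generated. For an
ample line bundle $L$ this is Fujita's conjecture \cite{Fujita}, recently
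proved in \cite{OpenAI}: the divisor $K_X+mL$ is globally generated for
$m\geq n+1$.

Now replace $L$ by the determinant of an ample vector bundle $E$ of rank $r$.
Adjoint divisors of this kind have been studied since \cite{Mukai} and
\cite{YZ}. A vector bundle on $\PP^1$ splits, so $\det E$ has degree at least
$r$ on every rational curve. Hence $K_X+m\det E$ is nef for $mr\geq n+1$. It
is natural to ask whether the rank lowers the threshold for global generation
in the same way.

The literal analogue of Fujita's conjecture is false. An elliptic curve carries
ample bundles of degree one and of every rank, and for these $K_X+\det E$ has a
base point. The example also shows where the difficulty lies. A proof of global
generation has to deal with curves of arbitrary genus, and on such curves the
degree of $\det E$ does not detect the rank.

\begin{definition}
Let $F(n,r)$ be the least positive integer such that $K_X+m\det E$ is globally
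generated whenever $m\geq F(n,r)$ and $E$ is an ample bundle of rank $r$ on a
smooth projective variety $X$ of dimension $n$.

For a partition $\lambda$ put $s_\lambda(E)=\det(c_{\lambda_i+j-i}(E))$. We
call a bundle $E$ of rank $r$ \textbf{Schur positive} if
$s_\lambda(E)\cdot V>0$ for every subvariety $V$ of dimension $d\geq 1$ and
every partition $\lambda$ of $d$ with $\lambda_1\leq r$.
\end{definition}

By a theorem of Fulton and Lazarsfeld \cite{FL}, every ample bundle is Schur
positive. We prove:

\begin{theorem}\label{main}
Let $E$ be an ample, or more generally Schur positive, vector bundle of rank
$r$ on a smooth projective variety $X$ of dimension $n$. Then $K_X+m\det E$ is
globally generated if either
\begin{enumerate}
\item $m\geq 5n/r+12\sqrt n$, or
\item $m\geq (n+1)/r+17\sqrt{n(1+\log n)}$.
\end{enumerate}
\end{theorem}

So the threshold predicted by the cone theorem is asymptotically correct in
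every fixed rank, and indeed in a wide range of ranks.

\begin{corollary}\label{asym}
If $r\leq\sqrt n$ then
\[
\frac{n+1}r\leq F(n,r)\leq\frac{17n}r .
\]
If $n\to\infty$ and $r=o(\sqrt{n/\log n})$ then $F(n,r)=(1+o(1))\,n/r$.
\end{corollary}

At the other extreme, we may take $E$ to be the cotangent bundle.

\begin{corollary}\label{cot}
If $\Omega^1_X$ is ample then $|mK_X|$ is base point free for
$m\geq 12\sqrt n+6$.
\end{corollary}

Effective freeness for line bundles has a long history. Angehrn and Siu
\cite{AS} found a bound quadratic in $n$. Helmke \cite{Helmke} introduced a
second method, which Ghidelli and Lacini \cite{GL} and Han \cite{Han} refined
to bounds of order $n\log\log n$ and $n$ respectively. The sharp bound is in
\cite{OpenAI}. Applied to $L=\det E$ it gives $F(n,r)\leq n+1$, and I know of
no earlier bound in arbitrary dimension that improves with the rank.

The term $\sqrt n$ cannot be removed from (\ref{main}).

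\begin{theorem}\label{sharp}
There is a globally generated Schur positive bundle $E$ of rank $n$ on $\PP^n$
such that $K_{\PP^n}+m\det E$ has no sections for $m\leq\sqrt n/2$.
\end{theorem}

For large $n$ this bundle is not ample. Our results therefore do not determine
the order of $F(n,r)$ when $r$ is much larger than $\sqrt n$. Nor do they give
its exact value for any $r\geq 2$.

\begin{question}
Is $F(n,n)$ bounded independently of $n$?
\end{question}

We deduce (\ref{main}) from the following criterion, which tolerates
subvarieties of small degree provided they have small dimension.

\begin{theorem}\label{crit}
Let $L$ be an ample Cartier divisor on $X$ and let $x\in X$. Let
$n=d_0>d_1>\dots>d_p=0$ be integers and let $b_0,\dots,b_{p-1}$ be positive
real numbers. Suppose that
\begin{enumerate}
\item $L^d\cdot V\geq b_j^d$ for every subvariety $V\ni x$ whose dimension $d$
satisfies $d_{j+1}<d\leq d_j$, and
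\item $\sum_{j<p}(d_j+1)/b_j<1$.
\end{enumerate}
Then $x$ is not a base point of $K_X+L$.
\end{theorem}

The proof of (\ref{crit}) iterates the method of \cite{OpenAI}. That method
minimises the sum of a log discrepancy and the logarithm of an exponential
average of vanishing orders, and then excludes centres of positive dimension
by a first variation and a Brunn--Minkowski estimate. I claim no novelty for
these ideas. We need them on singular centres and with variable degree bounds,
so \S 3 and \S 4 contain full proofs, and no result of \cite{OpenAI} is
assumed. Specialising from a general point of a centre is the idea of
\cite{AS}. The framework of \S 2 is the X-method of Kawamata and Shokurov, in
a form close to Ambro's quasi-log varieties \cite{Ambro}.

\medskip
\noindent\textbf{Sketch of proof of (\ref{main}):} Consider an ample bundle of
rank two. We expand $c_1(E)^d$ in Schur classes. Each of them has degree at
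least one on a subvariety $V$ of dimension $d$, and so
\[
c_1(E)^d\cdot V\geq\binom d{\lfloor d/2\rfloor},
\]
see \S 5. For a curve this says nothing. For large $d$, however, the $d$th root
of the right hand side is $2-O(\log d/d)$. Thus on subvarieties of large
dimension $\det E$ behaves like twice an ample divisor.

The first step is to create a log canonical centre through $x$, using slightly
more than $n/2$ copies of $\det E$. We choose it by minimising a functional,
see \S 3. The centre of a minimiser has small degree, see \S 4, and by the
inequality above this forces its dimension to be $O(\sqrt{n\log n})$.

We cannot expect to reach a point in this step, since there may be a curve of
degree one through $x$. Instead we restrict to the centre, see \S 2, and start
again. The cost of a step is governed by the dimension of the current centre
rather than by $n$. If we halve the dimension each time, then all the remaining
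steps together cost only $O(\sqrt{n\log n})$.

\section{Calculus of models}

We follow the notation of \cite{KM}, except that the boundary of a pair may
have negative coefficients. Until the end of \S 4 we fix $X$, $x$ and an ample
Cartier divisor $L$, and we put $N=K_X+L$.

Let $g\colon Y\to X$ be a projective morphism. The \textbf{support} of a
valuation on $Y$ is the image in $X$ of its centre, a closed subvariety. The
valuation \textbf{lies over} $y\in X$ if its support contains $y$. A pair on
$Y$ is \textbf{klt over} $y$ if every divisorial valuation lying over $y$ has
positive log discrepancy.

We use Kawamata--Viehweg vanishing in the following form \cite{KMM}. Let
$h\colon Y\to S$ be projective with $Y$ smooth, let $B$ be a $\Q$-divisor with
simple normal crossings support, and let $G$ be a Cartier divisor such that
$G-(K_Y+B)$ is nef and big over $h(Y)$. Then $R^1h_*\OO_Y(G+\up{-B})=0$.

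\begin{definition}\label{model}
A \textbf{model with reserve} $\gamma\in\Q_{\geq0}$ is a triple $(Y,B,g)$,
where $Y$ is a smooth projective variety, $B$ is a $\Q$-divisor with simple
normal crossings support and $g\colon Y\to X$ is a morphism whose image $W$
contains $x$, such that
\begin{enumerate}
\item every component of $B$ meeting $g^{-1}(x)$ has coefficient less than one,
\item $g^*(N-\gamma L)-(K_Y+B)$ is ample, and
\item the natural map $\OO_X\to g_*\OO_Y(\up{-B})$, which is defined near $x$
by (1), is surjective near $x$.
\end{enumerate}
The \textbf{dimension} of the model is the dimension of $W$.

By (3), near $x$ any section of $g^*N+\up{-B}$ is the pullback of a local
section of $N$, so that it has a value at $x$. We call the model \textbf{free}
if some global section has non-zero value at $x$.
\end{definition}

The triple $(X,0,\mathrm{id})$ is a model with any reserve $\gamma<1$. It is
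free if and only if $x$ is not a base point of $N$. A model of dimension zero
is always free, since then $g^*N$ is trivial and $\up{-B}\geq0$.

\begin{lemma}\label{cut}
Let $(Y,B,g)$ be a model with reserve $\gamma$, and let $0<\delta\leq\gamma$
be rational. Suppose that $0\leq D\sim_\Q\delta g^*L$, that $(Y,B+D)$ is not
klt over $x$, and that every divisorial valuation over $x$ of log discrepancy
at most zero for $(Y,B+D)$ has support of dimension at most $e$.

Then there is a model of dimension at most $e$ and reserve $\gamma-\delta$
whose freeness implies that of $(Y,B,g)$.
\end{lemma}

\begin{proof}
Let $A$ be the ample divisor in (\ref{model}.2). Let $\pi\colon Y'\to Y$ be a
log resolution of $B+D$ obtained by a sequence of blow ups, and put
$g'=g\circ\pi$ and $K_{Y'}+B_1=\pi^*(K_Y+B)$. There is an arbitrarily small
effective $\Q$-divisor $G$, supported on the normal crossings divisor of the
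resolution, such that $\pi^*A-G$ is ample.

Let $c$ be the largest number such that every component of
\[
B'=B_1+c\,\pi^*D+G
\]
meeting $g'^{-1}(x)$ has coefficient at most one. As $G$ is small,
$0<c\leq1$. Perturbing $G$, we may assume that exactly one such component $S$
has coefficient one. Again as $G$ is small, the coefficient of $S$ in
$B_1+\pi^*D$ is at least one, and so $\dim g'(S)\leq e$.

Put $B_S=(B'-S)|_S$. We check that $(S,B_S,g'|_S)$ is a model with reserve
$\gamma-\delta$. Condition (1) is clear. The divisor
\[
g'^*(N-(\gamma-\delta)L)-(K_{Y'}+B')\sim_\Q\pi^*A-G+(1-c)\delta g'^*L
\]
is ample, and restricting to $S$ gives (2). Consider
\[
0\to\OO_{Y'}(\up{-B'})\to\OO_{Y'}(\up{-B'}+S)\to\OO_S(\up{-B_S})\to0 .
\]
By vanishing, this sequence stays exact on applying $g'_*$. It also stays exact
on twisting by $g'^*N$ and taking global sections. We have
$\pi_*(\up{-B'}+S)\leq\up{-B}$, so that
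\[
g'_*\OO_{Y'}(\up{-B'}+S)\subset g_*\OO_Y(\up{-B}).
\]
Near $x$ the left hand side contains $1$, and so it is the image of $\OO_X$.
This gives (3). Finally, a section of $g'^*N|_S+\up{-B_S}$ lifts to a section
of $g^*N+\up{-B}$ with the same value at $x$.
\end{proof}

Being klt is not in general an open condition in families when the boundary
has negative coefficients. The purpose of (\ref{model}.3) is to repair this.

\begin{lemma}\label{open}
Let $(Y,B,g)$ be a model and let $0\in T$ be a point of a smooth curve. Let
$\mathcal D$ be an effective $\Q$-divisor on $Y\times T$ which is
$\Q$-linearly trivial over $X\times T$ and does not contain
$Y_0=Y\times\{0\}$.

If $(Y,B+\mathcal D|_{Y_0})$ is klt over $x$ then
$(Y\times T,B\times T+\mathcal D)$ is klt over a neighbourhood of $(x,0)$ in
$X\times T$.
\end{lemma}

\begin{proof}
Take a log resolution $\pi\colon Y'\to Y\times T$ and write
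\[
K_{Y'}+S+B'=\pi^*(K_{Y\times T}+Y_0+B\times T+\mathcal D),
\]
where $S$ is the strict transform of $Y_0$. Let $h\colon Y'\to X\times T$ be
the induced morphism. By (\ref{model}.2), $-(K_{Y'}+S+B')$ is nef and big over
$h(Y')$. Hence
\[
h_*\OO_{Y'}(\up{-B'})\to h_*\OO_S(\up{-B'|_S})
\]
is surjective. By hypothesis, $1$ is a section of the target near $(x,0)$. Lift
it to a rational function $\phi$.

Over a neighbourhood of $(x,0)$, the poles of $\phi$ on $Y\times T$ are bounded
by $\up{-B}\times T$. By (\ref{model}.3) and flat base change, $\phi$ is the
pullback of a function regular at $(x,0)$. This function takes the value one at
$(x,0)$, so it is a unit. Therefore $\up{-B'}\geq0$ over a neighbourhood of
$(x,0)$, and the result follows.
\end{proof}

\section{Minimising valuations}

In this section and the next we fix a model $(Y,B,g)$ with image $W$ of
dimension $w\geq1$, a very ample divisor $H$ on $X$ and a positive rational
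number $t$. Let $R_k$ be the image of $H^0(X,kH)$ in $H^0(W,kH)$, and let $N_k$
be its dimension. We regard elements of $R_k$ as sections on $Y$.

By a valuation we mean a quasi-monomial valuation on $Y$, possibly trivial. We
write $A(v)$ for its log discrepancy with respect to $(Y,B)$. If $v$ is
non-trivial and lies over $x$ then $A(v)>0$. Given a log resolution of $B$ and
some further divisors, $v$ retracts to a valuation which is monomial along a
stratum containing the centre of $v$. The retraction takes the same values on
those divisors and has no larger log discrepancy; see \cite{JM}.

\begin{definition}
For an ordered basis $s=(s_i)$ of $R_k$ and a valuation $v$, put
\[
\Phi_k(s,v)=\log\Big(\frac1{N_k}\sum_i\exp\big(-t\,v(s_i)/k\big)\Big)+A(v).
\]
Let $\mu_k$ be the infimum of $\Phi_k(s,v)$ over all $s$ and all $v$ lying over
$x$. Such a pair is a \textbf{minimiser} if $\Phi_k(s,v)=\mu_k$.
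\end{definition}

The trivial valuation shows that $\mu_k\leq0$.

\begin{lemma}\label{attain}
Let $e<w$ be an integer. Then $\Phi_k$ attains its infimum on the set of pairs
$(s,v)$ such that $v$ lies over $x$ and has support of dimension greater
than $e$.
\end{lemma}

\begin{proof}
Fix $s$ and take a log resolution of $B+\sum\operatorname{div}s_i$. Retracting,
we need only consider the closed cones of monomial valuations attached to
strata whose image contains $x$ and has dimension greater than $e$. Every
valuation in such a cone belongs to the given set.

Since $R_k$ has no base points, some $v(s_i)$ is zero, and so
$\Phi_k(s,v)\geq A(v)-\log N_k$. Thus $\Phi_k(s,\cdot)$ has a minimum on each
cone. It depends only on the log discrepancies of the divisors spanning the
cone and on the orders of the $s_i$ along them. By Noetherian induction we may
choose the resolutions in finitely many families, and then these data take only
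finitely many values as $s$ varies.
\end{proof}

To pass from valuations to divisors we use the following construction. A
\textbf{weight} is a tuple of rational numbers
$\omega=(\lambda_1\geq\dots\geq\lambda_{N_k};a)$ whose \textbf{value}
\[
|\omega|=\log\Big(\frac1{N_k}\sum_i\exp(-\lambda_i)\Big)+a
\]
is negative. Then $a<\lambda_1$, so that the rational polytope
\[
P=\Big\{c\in\mathbb R_{\geq0}^{N_k}:\ \sum c_i=1,\ \sum c_i\lambda_i\geq a\Big\}
\]
is not empty. Pick an integer $q>t$ such that $qP$ has integral vertices. Let
$\Lambda(s,\omega)$ be the linear system on $Y$ spanned by the monomials in the
$s_i$ with exponent in $qP$, taken with coefficient $t/(kq)$.

Its members are $\Q$-linearly equivalent to $tg^*H$. Since the $\lambda_i$
decrease, it depends only on $\omega$ and on the flag of subspaces
$\langle s_1,\dots,s_i\rangle$. For every valuation $u$,
\[
u(\Lambda(s,\omega))=\min_{c\in P}\sum c_iu_i,\qquad\text{where }u_i=t\,u(s_i)/k.
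\]

\begin{lemma}\label{dual}
Let $s$ be a basis of $R_k$.
\begin{enumerate}
\item Suppose that $v$ lies over $y$ and that $\Phi_k(s,v)<\mu\leq0$. Then,
after reordering $s$, there is a weight $\omega$ with $|\omega|<\mu$ such that
$(Y,B+\Lambda(s,\omega))$ is not klt over $y$.
\item Let $\omega$ be a weight. Suppose that $u$ is non-trivial, lies over $x$
and satisfies $u(\Lambda(s,\omega))\geq A(u)$. Then
$\Phi_k(s,u/\theta)\leq|\omega|$ for some $\theta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $s$ so that the $v(s_i)$ decrease. Take decreasing rational numbers
$\lambda_i$ slightly less than $t\,v(s_i)/k$, and a rational number $a$
slightly more than $A(v)$. Then $|\omega|<\mu$ and
$v(\Lambda(s,\omega))\geq a>A(v)$. On a log resolution, some divisor containing
the centre of $v$ therefore has negative log discrepancy. Hence (1).

For (2), duality in linear programming gives $\theta\geq0$ and $b\in\mathbb R$
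such that
\[
u_i\geq\theta\lambda_i+b\quad\text{for all }i,\qquad
\theta a+b=u(\Lambda(s,\omega))\geq A(u)>0 .
\]
Some $u_i$ is zero, so $\theta>0$. Then
\[
\Phi_k(s,u/\theta)\leq\log\Big(\frac1{N_k}\sum\exp(-\lambda_i)\Big)
-\frac b\theta+a+\frac b\theta=|\omega|.\qedhere
\]
\end{proof}

\begin{lemma}\label{semi}
Let $V\subset W$ be a subvariety of positive dimension containing $x$. Then
every non-empty open subset of $V$ contains a point $y$ such that
$\Phi_k(s,v)\geq\mu_k$ for all $s$ and all $v$ lying over $y$.
\end{lemma}

\begin{proof}
Suppose not. Apply (\ref{dual}.1), with $\mu=\mu_k$, at each point of an open
subset of $V$. There are only countably many weights. So one weight $\omega$,
with $|\omega|<\mu_k$, occurs for a Zariski dense set of points.

Let $\mathrm{Fl}$ be the flag variety of $R_k$. Let
$\Sigma\subset V\times\mathrm{Fl}$ be the set of pairs $(y,s)$ such that
$(Y,B+\Lambda(s,\omega))$ is not klt over $y$. Resolving in families, we see
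that $\Sigma$ is constructible. It dominates $V$, and $\mathrm{Fl}$ is
projective. Hence there are a smooth pointed curve $0\in T$ and a morphism
$\tau\mapsto(y(\tau),s(\tau))$ to $V\times\mathrm{Fl}$, with $y(0)=x$, which
sends $T\setminus\{0\}$ into $\Sigma$. Shrinking $T$, we may represent the
flags by a family of bases.

By (\ref{dual}.2) and the definition of $\mu_k$, the pair
$(Y,B+\Lambda(s(0),\omega))$ is klt over $x$. As $t/(kq)<1$, the same holds for
a general member $D_0$ of this system. Using the same linear combination of
monomials for all $\tau$, we extend $D_0$ to a divisor $\mathcal D$ on
$Y\times T$. By (\ref{open}) and generic smoothness, $(Y,B+\mathcal D_\tau)$ is
klt over $y(\tau)$ for general $\tau$. But $\mathcal D_\tau$ is a member of
$\Lambda(s(\tau),\omega)$, a contradiction.
\end{proof}

\section{Minimisers with support of large dimension}

We need three elementary estimates. For $\beta\in\mathbb N^d$ we write
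$|\beta|$ for the sum of its entries.

\begin{lemma}\label{count}
Let $d\geq1$, and let $P$ and $Q$ be finite non-empty subsets of $\mathbb N^d$.
\begin{enumerate}
\item $\#(P+Q+\{0,1\}^d)^{1/d}\geq(\#P)^{1/d}+(\#Q)^{1/d}$.
\item $\displaystyle\sum_{\beta\in P}|\beta|\geq
\frac d{d+1}(d!)^{1/d}(\#P)^{1+1/d}-\frac d2\,\#P$.
\item If $V$ is a subvariety of projective space of dimension $d$ and degree at
least an integer $D$, then its Hilbert function satisfies
$h_V(j)\geq\sum_{i<D}\binom{j-i+d}d$ for $j\geq D$, the sum starting at $i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the Brunn--Minkowski inequality to $P+[0,1]^d$ and $Q+[0,1]^d$.

The integral of the sum of the coordinates over $P+[0,1]^d$ is
$\sum_P(|\beta|+d/2)$. It is at least the integral over the simplex
$\{\xi_i\geq0,\ \sum\xi_i\leq(d!\,\#P)^{1/d}\}$, which has the same volume.
Hence (2).

A general projection maps $V$ birationally onto a hypersurface of the same
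degree in $\PP^{d+1}$. The Hilbert function of this hypersurface is at most
$h_V$. Hence (3).
\end{proof}

\begin{lemma}\label{tilt}
Let $0\leq e<w$ and $a>w+1$. Suppose that $(tH)^d\cdot V\geq a^d$ for every
subvariety $V\subset W$ through $x$ of dimension $d>e$.

Then there is a $k$ such that every minimiser of $\Phi_k$ has support of
dimension at most $e$.
\end{lemma}

\begin{proof}
We first choose $k$. Pick $0<\epsilon<1$ such that
\[
a'=(1-\epsilon)^2\exp(-\epsilon)\,\frac a{w+1}>1 .
\]
Apply (\ref{count}.3) with $D=\up{(a/t)^d}$. We find an integer $J>w$ such
that, for every $V$ as in the statement,
\begin{equation}\label{e1}
h_V(J-d)^{1/d}\geq\kappa_d:=\frac{(1-\epsilon)\,aJ}{t\,(d!)^{1/d}} .
\tag{\ref{tilt}.1}
\end{equation}

There are an integer $i_0\geq1$ and infinitely many $l$ such that
\begin{equation}\label{e2}
\mu_{iJ}\geq\mu_{lJ}-\epsilon\qquad\text{for }i_0\leq i\leq l .
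\tag{\ref{tilt}.2}
\end{equation}
Indeed, if the lower limit of $\mu_{lJ}$ is finite, take a subsequence
converging to it. Otherwise take those $l$ at which the sequence reaches a new
minimum. Since $N_k$ is eventually a polynomial in $k$ of degree $w$, we may fix
such an $l$ so large that, with $k=lJ$,
\begin{equation}\label{e3}
\sum_{i_0\leq i<l}\frac{N_{iJ}}{N_k}\geq\frac{(1-\epsilon)l}{w+1}
\qquad\text{and}\qquad a'-\frac t{2k}>1 .
\tag{\ref{tilt}.3}
\end{equation}

Suppose that the valuation $v$ of a minimiser of $\Phi_k$ has support $V$ of
dimension $d>e$. On some log resolution $Y'$ of $(Y,B)$, the valuation $v$ is
monomial along a stratum $Z$ of codimension $c\geq0$, with positive weights
$\rho=(\rho_1,\dots,\rho_c)$. Let $y$ be a general point of $V$. Pick $z\in Z$
over $y$ at which $Z\to V$ is smooth, and which lies on no component of the log
pullback of $B$ other than those containing $Z$.

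As $H$ is very ample, there are $\ell_0,\dots,\ell_d\in R_1$, with
$\ell_0(y)\neq0$, such that the functions $\eta_i=\ell_i/\ell_0$ restrict to
local coordinates on $V$ centred at $y$. Let $\xi_1,\dots,\xi_c$ be local
equations of the divisors defining $Z$. We may complete $(\xi,\eta)$ to a
system of local coordinates $(\xi,\eta,\zeta)$ on $Y'$ at $z$.

Order the monomials $\xi^\alpha\eta^\beta\zeta^\gamma$ first by
$\rho\cdot\alpha$, then by $|\beta|$, and then lexicographically. For
$0\neq f\in R_j$ let $\nu(f)$ be the least exponent occurring in the expansion
of $f/\ell_0^j$. Let $\Gamma_j$ be the set of these exponents. Then
\[
\#\Gamma_j=N_j\qquad\text{and}\qquad\Gamma_i+\Gamma_j\subset\Gamma_{i+j}.
\]
Call a basis of $R_j$ adapted if $\nu$ takes distinct values on it. For each
real $\lambda$, an adapted basis contains a basis of $\{f: v(f)\geq\lambda\}$.
So it minimises $\Phi_j(\cdot,v)$.

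Put $\Gamma_j(\alpha,\gamma)=\{\beta:(\alpha,\beta,\gamma)\in\Gamma_j\}$. If $f$
does not vanish on $V$, then the restriction of $f/\ell_0^j$ to $Z$ is a
non-zero power series in $\eta$ alone. Hence $\#\Gamma_j(0,0)=h_V(j)$.
Monomials in the $\ell_i$ show that $\Gamma_d(0,0)\supset\{0,1\}^d$. Put
\[
p_i(\alpha,\gamma)=\big(\#\Gamma_{iJ}(\alpha,\gamma)\big)^{1/d}.
\]
By (\ref{count}.1) and \eqref{e1}, we have $p_{i+1}\geq p_i+\kappa_d$ wherever
$p_i>0$. So if
\[
U_i=\sum_{\alpha,\gamma}\exp(-t\rho\cdot\alpha/k)\,p_i^d,\qquad
Q_i=\sum_{\alpha,\gamma}\exp(-t\rho\cdot\alpha/k)\,p_i^{d+1},
\]
then
\begin{equation}\label{e4}
Q_{i+1}-Q_i\geq(d+1)\kappa_dU_i .
\tag{\ref{tilt}.4}
\end{equation}

Evaluate $\Phi_{iJ}$ at an adapted basis and the valuation $(i/l)v$. This gives
\[
\log\frac{U_i}{N_{iJ}}+\frac ilA(v)\geq\mu_{iJ},
\]
with equality when $i=l$. Since $A(v)\geq0$, \eqref{e2} implies that
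\[
U_i\geq\exp(-\epsilon)\,\frac{N_{iJ}}{N_k}\,U_l\qquad\text{for }i_0\leq i\leq l.
\]
Summing \eqref{e4} and using \eqref{e3}, we obtain
\[
\frac{Q_l}{U_l}\geq(d+1)\kappa_d\exp(-\epsilon)\frac{(1-\epsilon)l}{w+1}
=\frac{(d+1)\,a'k}{t\,(d!)^{1/d}} .
\]
Now apply (\ref{count}.2) to each non-empty $\Gamma_k(\alpha,\gamma)$:
\begin{equation}\label{e5}
\frac1{U_l}\sum_{(\alpha,\beta,\gamma)\in\Gamma_k}
\exp(-t\rho\cdot\alpha/k)\,\frac{t|\beta|}k
\geq d\Big(a'-\frac t{2k}\Big)>d .
\tag{\ref{tilt}.5}
\end{equation}

For $\sigma>0$ let $v_\sigma$ be the monomial valuation with weights $\rho$ on
$\xi$, weight $\sigma$ on each $\eta_i$ and weight zero on $\zeta$. It lies over
$y$, and $A(v_\sigma)=A(v)+d\sigma$. Let $s$ be an adapted basis of $R_k$. If
$\nu(s_i)=(\alpha,\beta,\gamma)$ and $\sigma$ is small, then
$v_\sigma(s_i)=\rho\cdot\alpha+\sigma|\beta|$.

By \eqref{e5}, the right derivative of $\Phi_k(s,v_\sigma)$ at $\sigma=0$ is
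negative. Therefore $\Phi_k(s,v_\sigma)<\mu_k$ for small $\sigma$. As $y$ is a
general point of $V$, this contradicts (\ref{semi}).
\end{proof}

\begin{lemma}\label{div}
Under the hypotheses of (\ref{tilt}) there is a divisor
$0\leq D\sim_\Q tg^*H$ such that $(Y,B+D)$ is not klt over $x$, and every
divisorial valuation over $x$ of log discrepancy at most zero for $(Y,B+D)$ has
support of dimension at most $e$.
\end{lemma}

\begin{proof}
Take $k$ as in (\ref{tilt}), and let $\mu$ be the minimum in (\ref{attain}).
Then $\mu_k<\mu$ by (\ref{tilt}). Also $\mu\leq0$, since the trivial valuation
has support $W$. By (\ref{dual}.1) there are $s$ and $\omega$, with
$|\omega|<\mu$, such that $(Y,B+\Lambda(s,\omega))$ is not klt over $x$. By
(\ref{dual}.2) and the definition of $\mu$, every divisorial valuation over $x$
of log discrepancy at most zero for this pair has support of dimension at
most $e$.

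Let $D$ be a general member of $\Lambda(s,\omega)$. On a log resolution of $B$
and the base ideal, the moving part of $D$ is smooth and transverse to the
boundary, and its coefficient is less than one. So the centre of any valuation
of log discrepancy at most zero for $(Y,B+D)$ lies in a divisor of log
discrepancy at most zero for $(Y,B+\Lambda(s,\omega))$. The result follows.
\end{proof}

\begin{proof}[Proof of (\ref{crit})]
Pick rational numbers $\delta_j>(d_j+1)/b_j$ whose sum is less than one. We
show by descending induction on $j$ that every model of dimension $w\leq d_j$
and reserve at least $\delta_j+\dots+\delta_{p-1}$ is free.

If $j=p$ the model has dimension zero, and so it is free. If $j<p$, we may
assume by induction that $w>d_{j+1}$. Write $\delta_jL=tH$, with $H$ a very
ample multiple of $L$. The hypotheses of (\ref{tilt}) hold with $e=d_{j+1}$ and
$a=\delta_jb_j>w+1$. By (\ref{div}), (\ref{cut}) and induction, the model is
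free.

Now take $j=0$ and the model $(X,0,\mathrm{id})$.
\end{proof}

\section{A bound for the degree of a subvariety in terms of the rank}

\begin{lemma}\label{degree}
Let $E$ be a Schur positive bundle of rank $r$, and let $V$ be a subvariety of
dimension $d\geq1$. Then
\[
c_1(E)^d\cdot V\geq\prod_{i=1}^d\Big(\frac1{r^2}+\frac1i\Big)^{-1/2}.
\]
In particular $\det E$ is ample, and $\alpha=(c_1(E)^d\cdot V)^{-1/d}$ satisfies
\begin{enumerate}
\item $\alpha\leq1.65\,(1/r+1/\sqrt d)$, and
\item $\alpha\leq1/r+r(1+\log d)/(2d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use standard facts about Schur functions, see \cite[Chapter I]{Mac}. Let
$f^\lambda$ be the number of standard tableaux of shape $\lambda$. By Pieri's
formula,
\[
c_1(E)^d=\sum_{\lambda\vdash d}f^\lambda s_\lambda(E).
\]
The terms with $\lambda_1>r$ vanish. For the others, $s_\lambda(E)\cdot V$ is a
positive integer. Transposing partitions, we get
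\[
c_1(E)^d\cdot V\geq\sum f^\lambda,
\]
where the sum is over the partitions of $d$ with at most $r$ rows.

Let $D_\lambda$ be the dimension of the corresponding irreducible
representation of $\mathrm{GL}_r$. Decomposing $(\mathbb C^r)^{\otimes d}$ and
$\operatorname{Sym}^d(\mathbb C^r\otimes\mathbb C^r)$ gives
\[
\sum f^\lambda D_\lambda=r^d\qquad\text{and}\qquad
\sum D_\lambda^2=\binom{r^2+d-1}d .
\]
Hence
\[
\Big(\sum f^\lambda\Big)^{-2}\leq\frac{\max D_\lambda^2}{r^{2d}}
\leq\prod_{i=1}^d\frac{r^2+i-1}{ir^2}
\leq\prod_{i=1}^d\Big(\frac1{r^2}+\frac1i\Big).
\]
This is the first assertion, and $\det E$ is ample by Nakai's criterion.

The last product is at most $(1+d/r^2)^d/d!$. As $d!\geq d^d\exp(-d)$, we get
$\alpha^2\leq\exp(1)\,(1/r^2+1/d)$, which implies (1). By the inequality of
arithmetic and geometric means, $\alpha^2\leq1/r^2+(1+\log d)/d$, which
implies (2).
\end{proof}

\begin{lemma}\label{halve}
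Let $h\geq1$ be an integer and put $h_j=\lfloor h/2^j\rfloor$. For $h_j\geq1$
put
\[
\alpha_j=1.65\Big(\frac1r+\sqrt{\frac2{h_j+1}}\Big).
\]
If $E$ is Schur positive of rank $r$ and $V$ has dimension $d$, with
$h_{j+1}<d\leq h_j$, then $c_1(E)^d\cdot V\geq\alpha_j^{-d}$. Moreover
\[
\sum_j(h_j+1)\alpha_j<\frac{5h}r+12\sqrt h .
\]
\end{lemma}

\begin{proof}
If $d>h_{j+1}$ then $d\geq(h_j+1)/2$, so the first assertion follows from
(\ref{degree}.1). There are at most $h$ terms in the sum, so
$\sum(h_j+1)\leq3h$. Also
\[
\sum\sqrt{2(h_j+1)}\leq2\sum\sqrt{h_j}\leq\frac{2\sqrt h}{1-2^{-1/2}}<7\sqrt h .
\]
Multiplying by $1.65$ gives the result.
\end{proof}

\begin{proof}[Proof of (\ref{main})]
We apply (\ref{crit}) to $L=m\det E$, at every point of $X$. For (1), use
(\ref{halve}) with $h=n$, and take $d_j=h_j$ and $b_j=m/\alpha_j$.

For (2), put $R=\sqrt{n(1+\log n)}$. If $rR/3\geq n$ then
$5n/r+12\sqrt n\leq14R$, and we are done by (1). Otherwise put
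$h=\lfloor rR/3\rfloor<n$. If $V$ has dimension $d>h$, then (\ref{degree}.2)
gives
\[
(c_1(E)^d\cdot V)^{-1/d}\leq\frac1r+\frac{3(1+\log n)}{2R}=:\alpha .
\]
Take $d_0=n$, $b_0=m/\alpha$ and $d_1=h$. If $h\geq1$, continue with
$d_{j+1}=h_j$ and $b_{j+1}=m/\alpha_j$, as in (\ref{halve}). Then
\[
m\sum_j\frac{d_j+1}{b_j}\leq\frac{n+1}r+3R+\frac{5R}3+12\sqrt n
<\frac{n+1}r+17R\leq m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (\ref{asym})]
The bundle $\OO(1)^{\oplus r}$ on $\PP^n$ shows that $F(n,r)\geq(n+1)/r$. The
upper bounds follow from (\ref{main}.1) and (\ref{main}.2) respectively.
\end{proof}

\begin{proof}[Proof of (\ref{cot})]
Apply (\ref{main}.1) to $E=\Omega^1_X$, which has rank $n$ and determinant
$K_X$.
\end{proof}

\begin{proof}[Proof of (\ref{sharp})]
Let $b=\lfloor\sqrt n\rfloor$, and consider the globally generated bundles
$G_1=T_{\PP^n}(-1)^{\oplus b}$ and $G_2=\OO(1)^{\oplus b}$. Let $E$ be the
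quotient of $G_1\oplus G_2$ by a general trivial subbundle of corank $n$. If $H$
is the hyperplane class, then
\[
c(E)=c(G_1)c(G_2)=(1-H)^{-b}(1+H)^b .
\]
For a partition $\lambda$ of $d\leq n$ we have
\[
s_\lambda(E)=\sum_{\mu\subset\lambda}s_\mu(G_1)\,s_{\lambda/\mu}(G_2).
\]
As a multiple of a power of $H$, the class $s_\mu(G_1)$ counts the semistandard
tableaux of shape $\mu$ with entries at most $b$. The class
$s_{\lambda/\mu}(G_2)$ does the same for the transpose of $\lambda/\mu$. So
every term is non-negative.

As $d<(b+1)^2$, we have $\lambda_{b+1}\leq b$. Hence the term in which $\mu$
consists of the first $b$ rows of $\lambda$ is positive, and $E$ is Schur
positive. Finally $K_{\PP^n}+m\det E$ has degree $2bm-n-1$, which is negative
for $m\leq\sqrt n/2$.
\end{proof}

\end{document}
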